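\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{Countable Partition Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation $\alpha\to(\alpha,m)^2$ has been studied extensively for countable ordinals $\alpha$. We determine which other countable order types satisfy it: up to reversal and equimorphism, there are exactly two which are not obtained from an ordinal with the same property.

One is the type of the rationals, and the other is the scattered type $\Z+\Z^2+\Z^3+\cdots$. We prove the analog of the Chang--Milner theorem for this type, and construct triangle-free graphs which rule out all the remaining candidates, of any Hausdorff rank.
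\end{abstract}

\maketitle

\section{Introduction}

A long-standing problem in the partition calculus is to decide which orders can play the role of $\omega$ in Ramsey's theorem. For order types $\varphi,\psi$ and a cardinal $m$, the relation $\varphi\to(\psi,m)^2$ says that every graph on a linear order of type $\varphi$ has an independent set of type $\psi$ or a clique of size $m$. We call $\varphi$ a \emph{partition type} if $\varphi\to(\varphi,3)^2$.

Most of the work on countable partition types concerns ordinals, where the problem appears on the list of Erd\H{o}s and Hajnal \cite{EH71}. Specker \cite{Specker} proved that $\omega^2\to(\omega^2,m)^2$ for all finite $m$, and that $\omega^3$ is not a partition type. Chang \cite{Chang} proved that $\omega^\omega$ is one, and Milner extended this to all finite $m$ (see \cite{Larson}). Galvin and Larson \cite{GL} showed that any larger countable example has the form $\omega^{\omega^\beta}$. Such an ordinal is a partition type when $\beta$ is a sum of one or two indecomposable ordinals, and is not when the Cantor normal form of $\beta$ has four or more summands \cite{Schipperus}. For the case of three summands, see \cite{Cursor}.

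For arbitrary countable orders, the answer is known when $m=\aleph_0$. The type $\eta$ of the rationals satisfies $\eta\to(\eta,\aleph_0)^2$ \cite{ER}, and the only countably infinite scattered types which satisfy the corresponding relation are $\omega$ and its reverse $\omega^*$ \cite{EH62}. (See \cite{LW} for more recent work on scattered orders.) For finite $m$ one might expect many more examples, since at each stage in the construction of a scattered order there is a choice between an increasing and a decreasing sum. We show that these choices produce only one essentially new example.

We write $\psi\leq\varphi$ if $\psi$ embeds in $\varphi$, and $\psi\equiv\varphi$ if the two are \emph{equimorphic}, that is, if each embeds in the other. The product $\psi\cdot\varphi$ consists of $\varphi$ copies of $\psi$, and
\[\textstyle\sum^+_n\psi_n=\psi_0+\psi_1+\psi_2+\cdots,\qquad \sum^-_n\psi_n=\cdots+\psi_2+\psi_1+\psi_0.\]
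The relation $\varphi\to(\varphi,m)^2$ is invariant under equimorphism and reversal.

\begin{definition}
Let $\alpha$ be a countably infinite power of $\omega$, and write $\alpha=\sum^+_n\alpha_n$, where $\alpha_0\leq\alpha_1\leq\cdots$ are smaller powers of $\omega$. The \emph{twist} of $\alpha$ is $\alpha^\dagger=\sum^-_n\alpha_n$.

We write $\xi$ for the type $\Z+\Z^2+\Z^3+\cdots$, where $\Z^n$ is ordered lexicographically.
\end{definition}

Any two choices of the sequence $(\alpha_n)$ are cofinal in each other, so the twist is well defined up to equimorphism. For instance, $\omega^\dagger=\omega^*$ and $(\omega^2)^\dagger=\omega\cdot\omega^*$.

A type $\varphi$ is \emph{indivisible} if, whenever an order of type $\varphi$ is divided into two (equivalently, finitely many) subsets, $\varphi$ embeds in one of them. A nonzero indivisible ordinal is a power of $\omega$, so the following familiar observation shows that every countably infinite partition ordinal has a twist.

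\begin{lemma}\label{lem:indivisible}
Every partition type is indivisible.
\end{lemma}
\begin{proof}
The complete bipartite graph between two complementary subsets has no triangle, and each of its independent sets lies on one side.
\end{proof}

Our results are the following.

\begin{theorem}\label{thm:positive}
$\xi\to(\xi,m)^2$ for every finite $m$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\varphi$ be a countably infinite order type and let $3\leq m<\omega$. Then $\varphi\to(\varphi,m)^2$ if and only if $\varphi$ or $\varphi^*$ is equimorphic to one of:
\begin{enumerate}
\item $\eta$,
\item $\xi$,
\item $\alpha$ or $\alpha^\dagger$, where $\alpha$ is a countably infinite ordinal with $\alpha\to(\alpha,m)^2$.
\end{enumerate}
\end{theorem}

Neither an ordinal nor its twist contains $1+\omega^*$, so we have the following consequence.

\begin{cor}
Up to equimorphism, the countable partition types which contain both $\omega+1$ and $1+\omega^*$ are exactly $\eta$, $\xi$ and $\xi^*$.
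\end{cor}

Theorem \ref{thm:main} reduces the problem for countable order types to the problem for countable ordinals. It does not decide any new case of the latter.

\section{The Exceptional Type}

This section contains the proof of Theorem \ref{thm:positive}. We first replace $\Z^n$ by a more convenient order.

\begin{definition}
$P_n$ is the set of increasing sequences $(x_1,\ldots,x_n)$ of natural numbers, ordered as follows. If $x$ and $y$ first differ at coordinate $i$ and $x_i<y_i$, then $x$ precedes $y$ when $i$ is even, and $y$ precedes $x$ when $i$ is odd.
\end{definition}

Thus $P_0$ is a point, $P_n\leq P_{n+1}$, and $P_{n+2}$ has type $P_n\cdot\omega\cdot\omega^*$. Since $P_n\leq\Z^n\leq P_{2n}$, we have $\xi\equiv\sum^+_nP_n$.

Pairs within one summand are handled by the doubling argument of Erd\H{o}s and Milner \cite{EM}. We include a proof of the version we need.

\begin{lemma}\label{lem:EM}
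For all finite $k$ and $m$ there is an $n$ such that $P_n\to(P_k,m)^2$.
\end{lemma}
\begin{proof}
We may assume that $k$ is even and positive. Since $P_k\to(P_k,2)^2$, it is enough to show that $P_n\to(P_k,m)^2$ implies $P_{k+n}\to(P_k,2m)^2$.

Take a graph on $P_{k+n}$ with no independent copy of $P_k$. The sequences with entries in any one infinite set form a copy of $P_{k+n}$. So by Ramsey's theorem we may assume that whether two sequences are adjacent depends only on the order relations among their entries.

For $v\in P_k$ and an increasing $n$-tuple $a$ of positive integers, let
\[v[a]=v\cat(\max v+a_1,\ldots,\max v+a_n).\]
Since $k$ is even, the extensions of a fixed $v$ form a copy of $P_n$. They therefore contain a clique $\{v[a^1],\ldots,v[a^m]\}$, and the same tuples $a^1,\ldots,a^m$ give a clique for every $v$. Let $M$ be larger than all their entries.

Choose a copy $Y\subseteq P_k$ of $P_k$ in which all entries are multiples of $M$ and different members have different last entries. The set $\{v[a^1]\mid v\in Y\}$ is a copy of $P_k$, so it contains an edge $\{v[a^1],v'[a^1]\}$. The last $n$ entries of $v[a^i]$ lie strictly between $\max v$ and $\max v+M$, where $v'[a^j]$ has no entries, and likewise with $v$ and $v'$ exchanged. So the order relations among the entries of $v[a^i]$ and $v'[a^j]$ do not depend on $i$ and $j$. The cliques belonging to $v$ and $v'$ thus combine into a clique of size $2m$.
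\end{proof}

For pairs from different summands, we follow the scheme of Larson's proof \cite{Larson} of the Chang--Milner theorem: we record how two sequences alternate, and apply a Ramsey theorem both to their entries and to the positions at which they are interrupted. The additional difficulty is that we must keep track of the parities of these positions.

Let $W$ be the set of increasing sequences $(n,x_1,\ldots,x_n)$, and call $x_i$ the \emph{coordinate with index $i$}. Order $W$ first by $n$ and then as in $P_n$, so that $W$ has type $\sum^+_nP_n$. We identify increasing sequences with finite sets, and write $a<b$ when every element of $a$ is below every element of $b$.

\begin{definition}
A \emph{form} is a pair $(\sigma,\tau)$ of finite binary sequences, indexed from $1$, with $|\sigma|\in\{|\tau|,|\tau|+1\}$.

A \emph{code} of form $(\sigma,\tau)$ for the pair $s,t\in W$ is the union of finite sets
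\[h<s_0<g<t_0<s_1<t_1<s_2<\cdots\]
such that:
\begin{itemize}
\item $h=\{h_1<\cdots<h_{|\sigma|}\}$ and $g=\{g_1<\cdots<g_{|\tau|}\}$,
\item $s=s_0\cup\cdots\cup s_{|\sigma|}$ and $t=t_0\cup\cdots\cup t_{|\tau|}$, with all $s_i,t_i$ non-empty,
\item for $i\geq1$, $s_i$ begins with the coordinate of $s$ with index $2h_i+\sigma_i$, and $t_i$ begins with the coordinate of $t$ with index $2g_i+\tau_i$.
\end{itemize}
We call the elements of $h$ and $g$ \emph{labels}.
\end{definition}

When a code of a given form is read from left to right, the form, the labels, and the numbers $\min s$ and $\min t$ tell us where each set ends. So the code determines the pair, and no code is a proper initial segment of another of the same form. This allows us to use the theorem of Nash-Williams \cite{NW}: if a family of finite subsets of $\omega$, none a proper initial segment of another, is colored with two colors, then every infinite set has an infinite subset in which all members of the family have the same color.

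Let $H_0=\{3^i\mid i\geq1\}$. If $h<h'$ are in $H_0$ then $2h+1\leq h'$. So labels from $H_0$ specify increasing indices, and these are at most $n$ whenever $n\in H_0$ is above the labels.

\begin{lemma}\label{lem:clique}
For every form, every infinite $H\subseteq H_0$ and every finite $m$, there are $s^1,\ldots,s^m\in W$ such that each pair $s^i,s^{i'}$ with $i<i'$ has a code of that form contained in $H$.
\end{lemma}
\begin{proof}
Let the form be $(\sigma,\tau)$, let $r=|\sigma|+|\tau|$, and let
\[(\rho_1,\ldots,\rho_r)=(\sigma_1,\tau_1,\sigma_2,\tau_2,\ldots).\]
Each $s^i$ will have labels $h^i_1<\cdots<h^i_r$ and will consist of segments $s^i(0)<\cdots<s^i(r)$, where, for $j\geq1$, the segment $s^i(j)$ begins with the coordinate with index $2h^i_j+\rho_j$.

We choose the segments in rounds $j=0,\ldots,r$, always using elements of $H$ larger than all those used so far. In round $j$ we choose $s^i(j)$ for every $i$, taking $i$ in increasing order when $j$ is even and in decreasing order when $j$ is odd. In round $0$, the labels of $s^i$ are chosen immediately before $s^i(0)$.

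For $i<i'$ the segments are arranged as
\[s^i(0)<s^{i'}(0)\cup s^{i'}(1)<s^i(1)\cup s^i(2)<s^{i'}(2)\cup s^{i'}(3)<\cdots.\]
So $s^i$ is interrupted exactly before its odd-numbered segments, and $s^{i'}$ exactly before its positive even-numbered segments. The two sequences, together with the odd-numbered labels of $s^i$ and the even-numbered labels of $s^{i'}$, make up a code of form $(\sigma,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Fix a graph on $W$ with no clique of size $m$, and color each code according to whether its pair is an edge. There are finitely many forms with $|\sigma|\leq k$, so we can find infinite sets $H_0\supseteq H_1\supseteq\cdots$ such that $H_k$ is homogeneous for each of them. By Lemma \ref{lem:clique}, no code with $|\sigma|\leq k$ which is contained in $H_k$ belongs to an edge.

We next build a copy $X_k\subseteq W$ of $P_k$ for each $k\geq1$. List all pairs $(k,\nu)$, where $\nu$ is a sequence of at most $k$ natural numbers, in type $\omega$. We require that $(k,\emptyset)$ precede $(k+1,\emptyset)$, that $(k,\nu)$ precede $(k,\nu\cat j)$, and that $(k,\nu\cat j)$ precede $(k,\nu\cat(j+1))$. We assign to each pair $(k,\nu)$ in turn a block of elements of $H_k$ lying above all earlier blocks.
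\begin{itemize}
\item The block for $(k,\emptyset)$ consists of labels $h_1<\cdots<h_k$, then a number $n_k$, and then coordinates with indices $1,\ldots,p_1-1$. Here $p_i$ is whichever of $2h_i$ and $2h_i+1$ has the same parity as $i$, and $p_{k+1}=n_k+1$.
\item When $|\nu|=i\geq1$, the block for $(k,\nu)$ consists of coordinates with indices $p_i,\ldots,p_{i+1}-1$.
\end{itemize}
For each $\nu$ of length $k$, concatenating the blocks of its initial segments and omitting the labels gives an element of $W$. Let $X_k$ be the set of these elements. Since $p_i$ and $i$ have the same parity, $X_k$ has type $P_k$.

Suppose $s\in X_k$ and $t\in X_l$ with $k<l$. Then $s$ and $t$ are disjoint and $\min s<\min t$, so they fall into alternating runs $s_0<t_0<s_1<\cdots$. Each sequence can be interrupted only between two of its blocks, so $s$ is interrupted at most $k$ times, and every interruption has a corresponding label. The labels of $X_l$ belong to the same block as $\min t$, so they lie between $s_0$ and $t_0$. Adding to $s\cup t$ the labels of the interruptions which actually occur therefore gives a code with $|\sigma|\leq k$ which is contained in $H_k$. So $s$ and $t$ are not adjacent.

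By Lemma \ref{lem:EM}, there are $k_0<k_1<\cdots$ such that $X_{k_j}$ contains an independent copy of $P_j$. The union of these copies is independent and has type $\sum^+_jP_j\equiv\xi$.
\end{proof}

\section{Classification}

We now turn to Theorem \ref{thm:main}. All orders in this section are countable.

\subsection{Motivation}

An indivisible scattered order is equimorphic to the set of leaves of a well-founded tree, each of whose other nodes is positive or negative according to the direction in which its children are ordered. Apart from the smallest cases, Specker's graph on $\omega^3$ will force the types below the root to be closed under products. If these types are all well-ordered, or all reverse well-ordered, then the problem is one about ordinals. So the case of interest is the one where both signs occur.

In that case we consider pairs of leaves in which the first is interrupted only at positive nodes and the second only at negative nodes. In a triangle of such pairs, the middle leaf plays both roles, so the other two can never interrupt it at the same node. The construction in Lemma \ref{lem:clique} meets this demand, but it leaves no freedom to meet any other. As soon as some subtree below the root has infinite height, we can impose one further condition, which every copy of the order realizes on some pair but which cannot hold on all three pairs of a triangle.

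\subsection{Increasing Types}

\begin{definition}
The \emph{hereditarily increasing} types form the smallest class which contains $1$, and which contains $\sum^+_n\psi_n$ and $\sum^-_n\psi_n$ whenever it contains $\psi_0\leq\psi_1\leq\cdots$.
\end{definition}

These types are scattered, and all except $1$ are infinite. They include the countable powers of $\omega$ and their reverses. They are also indivisible, by induction: given a $2$-coloring of $\sum^\pm_n\psi_n$, each summand contains a monochromatic copy of itself, and infinitely many of these copies have the same color.

The converse, Theorem \ref{thm:laver} below, is due to Laver \cite{Laver73}. For completeness we derive it from his theorem \cite{Laver71} that the countable order types are well-quasi-ordered by embeddability.

\begin{lemma}\label{lem:union}
If $\theta$ is hereditarily increasing and the linear order $Y$ is a finite union of sets which embed in $\theta$, then $Y\leq\theta\cdot r$ for some finite $r$.
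\end{lemma}
\begin{proof}
We use induction on the construction of $\theta$. The case $\theta=1$ is trivial, so by symmetry let $\theta=\sum^+_j\theta_j$. Write $Y=Y_1\cup\cdots\cup Y_k$ with each $Y_i\leq\theta$. The initial segments generated by the $Y_i$ cut $Y$ into finitely many convex sets, and it suffices to embed each such set $C$ in $\theta$.

For $y\in C$, the set $\{z\in C\cap Y_i\mid z\leq y\}$ is empty or has an upper bound in $Y_i$, so it embeds in a finite sum of the $\theta_j$. By the inductive hypothesis, $\{z\in C\mid z\leq y\}$ embeds in some $\theta_j\cdot r$. So $C$ is a sum, of length at most $\omega$, of sets which embed in such types, and therefore $C\leq\theta$.
\end{proof}

\begin{theorem}[Laver]\label{thm:laver}
Every nonzero countable scattered indivisible type is equimorphic to a hereditarily increasing type.
\end{theorem}
\begin{proof}
It suffices to partition every countable scattered order $Y$ into finitely many \emph{parts}, each equimorphic to a hereditarily increasing type. By Hausdorff's theorem \cite{Hausdorff}, these orders are generated from finite orders by finite sums and sums of type $\omega$ or $\omega^*$. So suppose that $Y=\sum^\pm_nY_n$ and that each $Y_n$ has been partitioned.

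Only finitely many $Y_n$ have a part which embeds in parts of only finitely many summands, since otherwise there would be an infinite sequence of parts none of which embeds in a later one. Set those summands aside, and let $D$ be the set of remaining parts. Being well-quasi-ordered, $D$ is a finite union of directed, downward closed subsets $D_1,\ldots,D_r$, and we may assume that none of these is covered by the others. Assign each member of $D$ to a $D_i$ containing it, and let $Y^i$ be the union of the parts assigned to $D_i$.

The parts which belong to $D_i$ alone are cofinal in $D_i$, and any member of $D$ above one of them also belongs to $D_i$ alone. So we can choose such parts $E_0\leq E_1\leq\cdots$, cofinal in $D_i$, from summands with increasing indices. Let $\theta_j\equiv E_j$ be hereditarily increasing, and let $\theta=\sum^\pm_j\theta_j$. Clearly $\theta\leq Y^i$. By Lemma \ref{lem:union}, each $Y^i\cap Y_n$ embeds in some $\theta_j\cdot r'$ with $r'$ finite, so also $Y^i\leq\theta$.
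\end{proof}

\begin{lemma}\label{lem:finite}
If $\theta$ is infinite and hereditarily increasing, and there is a weakly increasing finite-to-one map from $\theta$ to a linear order $Q$, then $2\cdot\theta\leq Q$. In particular, $2\cdot\theta\leq\theta$.
\end{lemma}
\begin{proof}
This is clear when $\theta$ is $\omega$ or $\omega^*$. Otherwise $\theta=\sum^\pm_j\theta_j$, with $\theta_j$ infinite for $j\geq j_0$. The images of the summands with indices $j_0,j_0+2,j_0+4,\ldots$ are pairwise disjoint, and by induction the image of each such $\theta_j$ contains $2\cdot\theta_j$.
\end{proof}

\subsection{Signed Trees}

Until the end of Subsection \ref{sec:graphs}, we fix a hereditarily increasing type $\varphi=\sum^\pm_n\psi_n$, where $\psi_0\leq\psi_1\leq\cdots$ are hereditarily increasing.

We unfold the construction of $\varphi$ into a well-founded tree of increasing finite sequences. The root is the empty sequence and has type $\varphi$. A node of type $1$ is a leaf. The children of any other node $v$ are all of its increasing one-point extensions, and if $v$ has type $\sum^\varepsilon_j\theta_j$ then its $j$-th child has type $\theta_j$. We call $\varepsilon$ the \emph{sign} of $v$. Order the children of $v$ by increasing last entry when $v$ is positive, and by decreasing last entry when $v$ is negative. This gives the set $L$ of leaves an order of type $\varphi$.

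For $X\subseteq L$, let $X_v$ be the set of members of $X$ which extend $v$. We abbreviate $X_{(n)}$ to $X_n$, so $L_n=\{s\in L\mid\min s=n\}$ has type $\psi_n$. We say that $X$ is \emph{full} if $\varphi\leq X$.

\begin{lemma}\label{lem:split}
Let $\theta_0\leq\theta_1\leq\cdots$ be hereditarily increasing, and suppose that $\theta=\sum^\varepsilon_j\theta_j$ embeds in $X_u$. Then there is a node $v\supseteq u$ of sign $\varepsilon$ such that, for every $j$, we have $\theta_j\leq X_w$ for infinitely many children $w$ of $v$.
\end{lemma}
\begin{proof}
By symmetry, let $\varepsilon$ be $+$. Since the tree is well-founded, there is a maximal $v\supseteq u$ with $\theta\leq X_v$, and $v$ is not a leaf. Let $\sum^+_jY_j\subseteq X_v$ be a copy of $\theta$. Every tail of this sum contains $\theta$, so by indivisibility and the maximality of $v$, every tail meets $L_w$ for infinitely many children $w$. Hence $v$ is positive.

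It follows that each $Y_j$, being bounded above, meets only finitely many of the $L_w$, and that each $L_w$ meets only finitely many of the $Y_j$. Since $\theta_j$ is indivisible, it embeds in one of the sets $Y_j\cap L_w$. The claim follows because the $\theta_j$ are increasing.
\end{proof}

We will mostly use this when $\theta$ is $\theta'\cdot\omega$ or $\theta'\cdot\omega^*$. It also describes the full sets.

\begin{lemma}\label{lem:full}
$X$ is full if and only if, for every $k$, there are infinitely many $n$ with $\psi_k\leq X_n$. Consequently, $\sum^+_n\psi_n$ satisfies the relation $\varphi\to(\varphi,m)^2$ if and only if $\sum^-_n\psi_n$ does.
\end{lemma}
\begin{proof}
The condition is clearly sufficient. For necessity, note that $\varphi\not\leq\psi_n$: otherwise $\psi_n+1+\psi_n\leq\psi_n$, and iterating this embeds $\eta$ in $\psi_n$. So if we apply Lemma \ref{lem:split} with $\theta=\varphi$, the node $v$ must be the root. The last assertion holds because the condition does not mention the sign of the root.
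\end{proof}

\begin{lemma}\label{lem:branch}
If some path starting at the node $u$ contains $j$ positive nodes then $\omega^j\leq L_u$. If it contains $j$ negative nodes then $(\omega^*)^j\leq L_u$.
\end{lemma}
\begin{proof}
A type which embeds in $L_w$ also embeds in $L_{w'}$ for every sibling $w'$ of $w$ with a larger last entry. The claim follows by induction on the length of the path.
\end{proof}

\subsection{Products}

Our first obstruction is obtained by mapping $L$ to $\omega^3$, a method which goes back to Specker \cite{Specker} and Galvin and Larson \cite{GL}.

\begin{lemma}\label{lem:pin}
Suppose each $L_n$ is partitioned into convex classes, and let $Q_n$ be the ordered set of these classes. If some infinite $\psi_k$ embeds in no class and in no $Q_n$, then $\varphi$ is not a partition type.
\end{lemma}
\begin{proof}
Enumerate the classes of each $L_n$ and the points of each class. Map the $j$-th point of the $i$-th class of $L_n$ to $\omega^2\cdot n+\omega\cdot i+j$. This is an injection of $L$ into $\omega^3$.

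Let $Y\subseteq L_n$ have type $\psi_k$. We claim that infinitely many classes have infinite intersection with $Y$. If not, then by indivisibility $\psi_k$ embeds in the part of $Y$ outside those classes. The map to $Q_n$ is finite-to-one on this part, so Lemma \ref{lem:finite} gives $\psi_k\leq Q_n$, a contradiction.

By Lemma \ref{lem:full}, the image of every full set therefore has type $\omega^3$. By \cite{Specker}, there is a triangle-free graph on $\omega^3$ with no independent set of that type. Its pullback to $L$ is triangle-free and has no full independent set.
\end{proof}

\begin{lemma}\label{lem:products}
Suppose $\varphi$ is a partition type and $\psi_k$ embeds in neither $\omega$ nor $\omega^*$. Then $\psi_k\cdot\psi_k\leq\psi_n$ for some $n$.
\end{lemma}
\begin{proof}
Write $\psi=\psi_k$. First partition each infinite $L_n$ into the sets $L_w$, where $w$ ranges over the children of $(n)$, and let any other $L_n$ be a single class. Each $Q_n$ has type $\omega$, $\omega^*$ or $1$, so by Lemma \ref{lem:pin}, $\psi$ embeds in some such $L_w$. It then also embeds in the classes of all later siblings of $w$. So $\psi\cdot3\leq\psi_N$ for some $N$.

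Now suppose that $\psi\cdot\psi$ embeds in no $\psi_n$. For $x,y\in L_n$, put $x\sim y$ if $\psi$ does not embed in the closed interval between them. Since $\psi$ is infinite and indivisible, this is an equivalence relation with convex classes. No class contains $\psi\cdot3$, so no class contains $\psi_N$.

If the resulting $Q_n$ contained $\psi_N$, then by Lemma \ref{lem:finite} it would contain $2\cdot\psi$. Choosing representatives, we would obtain disjoint closed intervals in $L_n$, arranged in type $\psi$, each with inequivalent endpoints. This would give $\psi\cdot\psi\leq\psi_n$. So $\psi_N$ embeds in no class and in no $Q_n$, contradicting Lemma \ref{lem:pin}.
\end{proof}

\subsection{Two Graphs}\label{sec:graphs}

\begin{definition}
The \emph{gaps} of a leaf $s=(x_0,\ldots,x_r)$ are the open intervals $(x_{i-1},x_i)$ for $1\leq i\leq r$. The \emph{sign} of this gap is the sign of the node $(x_0,\ldots,x_{i-1})$.

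We say that $s$ \emph{surrounds} $t$ if:
\begin{itemize}
\item every element of $t$ lies in a positive gap of $s$,
\item every element of $s$ between $\min t$ and $\max t$ lies in a negative gap of $t$.
\end{itemize}
In this case, $c(s,t)$ is the number of gaps of $t$ which contain an element of $s$.
\end{definition}

If $s$ surrounds $t$, then the two are disjoint, $\min s<\min t$, and $\max t<\max s$.

\begin{lemma}\label{lem:both}
Suppose that $\psi_k$ contains $\omega^j$ and $(\omega^*)^j$ for every finite $j$, and that $\psi_k\cdot\omega$ embeds in some $\psi_n$. Then $\varphi$ is not a partition type.
\end{lemma}
\begin{proof}
Join $s$ and $t$ if $s$ surrounds $t$ and $c(s,t)=\min t$.

Suppose $s,t,u$ form a triangle, with $\min s<\min t<\min u$. Let $q=\min u$, and choose elements $a_1<\cdots<a_q$ of $s$ in different gaps of $u$. They lie between $\min t$ and $\max t$, so each is in a negative gap of $t$. Between any two of them is an element of $u$, which is in a positive gap of $t$. So the $a_i$ lie in different gaps of $t$, and $c(s,t)\geq q>\min t$. This contradiction shows that the graph is triangle-free.

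Let $X$ be full. By Lemmas \ref{lem:full} and \ref{lem:split}, there is a positive node $v_0$, other than the root, such that $\psi_k\leq X_w$ for infinitely many children $w$ of $v_0$. Choose $n>\max v_0$ with $\psi_k\leq X_n$. Then $(\omega^*)^n\leq X_n$, and $\omega^n\leq X_w$ for infinitely many children $w$ of $v_0$.

We now alternately choose negative nodes $u_1\subset\cdots\subset u_n$ extending $(n)$ and positive nodes $v_1\subset\cdots\subset v_n$ extending $v_0$, so that:
\begin{itemize}
\item $(\omega^*)^{n-i}\leq X_w$ for infinitely many children $w$ of $u_i$,
\item $\omega^{n-i}\leq X_w$ for infinitely many children $w$ of $v_i$.
\end{itemize}
The node $u_1$ comes from Lemma \ref{lem:split}. Each subsequent node is found by passing to a suitable child of its predecessor, with last entry above all numbers used so far, and applying Lemma \ref{lem:split} there. Finally we extend $u_n$ to a leaf $t\in X$, and then $v_n$ to a leaf $s\in X$, again using larger numbers. We have
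\[v_0<u_1<v_1\setminus v_0<u_2\setminus u_1<\cdots<v_n\setminus v_{n-1}<t\setminus u_n<s\setminus v_n.\]
So $s$ surrounds $t$ and $c(s,t)=n=\min t$. Thus $X$ contains an edge.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose that $\psi_k$ contains $\omega^*$ and contains $\omega^j$ for every finite $j$, but that no $\psi_n$ contains $(\omega^*)^j$ for every finite $j$. Then $\varphi$ is not a partition type.
\end{lemma}
\begin{proof}
Join $s$ and $t$ if $s$ surrounds $t$, $c(s,t)\geq1$, and every gap of $s$ which meets the interval $[\min t,\max t]$ is positive.

Suppose $s,t,u$ form a triangle, with $\min s<\min t<\min u$. Some element of $s$ lies between $\min u$ and $\max u$, and since $s$ surrounds $t$, it lies in a negative gap of $t$. This gap meets $[\min u,\max u]$, although $t$ and $u$ are joined. So the graph is triangle-free.

Let $X$ be full. Say that a node is \emph{branching} if $X_w\neq\emptyset$ for infinitely many of its children $w$. Say that a node $v$ is \emph{good} if infinitely many of its children $w$ have a branching extension $v_w\supseteq w$ such that all nodes from $v$ to $v_w$, inclusive, are positive.

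We claim that if $\omega^{b+2}\leq X_u$ and every path starting at $u$ has at most $b$ negative nodes, then $u$ has a good extension. We use induction on $b$. By Lemma \ref{lem:split}, there is a positive $v\supseteq u$ with $\omega^{b+1}\leq X_w$ for infinitely many children $w$. For each of these, the same lemma gives a positive branching node $v_w\supseteq w$ with $\omega^{b+1}\leq X_{v_w}$. If none of the paths from $v$ to $v_w$ has a negative node, then $v$ is good. If one of them does, then $b\geq1$, and the inductive hypothesis applies to that $v_w$ with $b-1$ in place of $b$.

Take $n_0$ with $\psi_k\leq X_{n_0}$. By Lemma \ref{lem:branch}, the number of negative nodes on paths starting at $(n_0)$ is bounded. So the claim gives a good node $v\supseteq(n_0)$. Choose $n>\max v$ with $\psi_k\leq X_n$. Since $\omega^*\leq X_n$, there is a negative branching node $u\supseteq(n)$. Choose one of the children $w$ witnessing that $v$ is good, with last entry above $\max u$. Since $u$ and $v_w$ are branching, we can extend them to leaves $t,s\in X$ with
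\[v<u<v_w\setminus v<t\setminus u<s\setminus v_w.\]
The gaps of $s$ which meet $[\min t,\max t]$ are those belonging to the nodes from $v$ to $v_w$, and these are positive. The only gap of $t$ containing elements of $s$ is the one belonging to $u$, which is negative. So $s$ and $t$ are joined.
\end{proof}

\subsection{Combining the Cases}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed types satisfy the relation: for $\eta$ this follows from $\eta\to(\eta,\aleph_0)^2$ \cite{ER}, for $\xi$ it is Theorem \ref{thm:positive}, and for twists it follows from Lemma \ref{lem:full}.

Conversely, suppose $\varphi\to(\varphi,m)^2$. If $\varphi$ is not scattered then $\varphi\equiv\eta$. Otherwise, by Lemma \ref{lem:indivisible} and Theorem \ref{thm:laver}, we may assume that $\varphi=\sum^\pm_n\psi_n$, where $\psi_0\leq\psi_1\leq\cdots$ are hereditarily increasing.

If no $\psi_n$ contains $\omega^*$, then the $\psi_n$ are indivisible ordinals, and hence powers of $\omega$. So $\varphi$ is $\alpha$ or $\alpha^\dagger$, where $\alpha=\sum^+_n\psi_n$, and $\alpha\to(\alpha,m)^2$ by Lemma \ref{lem:full}. If no $\psi_n$ contains $\omega$, the same argument applies to $\varphi^*$.

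We may therefore assume that $\psi_n$ contains both $\omega$ and $\omega^*$ for all large $n$. By Lemma \ref{lem:products}, the types which embed in some $\psi_n$ are closed under products. In particular, every $P_j$ and every $\psi_k\cdot\omega$ is among them.

Suppose some $\psi_k$ contains $\omega^j$ for every finite $j$. If some $\psi_n$ contains $(\omega^*)^j$ for every finite $j$, then after increasing $k$ we contradict Lemma \ref{lem:both}. If none does, then after increasing $k$ we contradict Lemma \ref{lem:one}. So each $\psi_n$ omits some $\omega^j$. Applying this to $\varphi^*$, each $\psi_n$ also omits some $(\omega^*)^j$.

By Lemma \ref{lem:branch}, the tree of extensions of each node $(n)$ has finite height. The leaves of a signed tree of height $h$ embed in $P_{2h}$, by induction on $h$, since $P_{2h+2}$ contains both $P_{2h}\cdot\omega$ and $P_{2h}\cdot\omega^*$. So the increasing sequences $(\psi_n)$, $(P_n)$ and $(\Z^n)$ are cofinal in one another. Hence $\varphi\equiv\sum^\pm_n\Z^n$, which is equimorphic to $\xi$ or $\xi^*$.
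\end{proof}

\section{Questions}

By Theorem \ref{thm:main}, the remaining questions about which countable types are partition types are questions about ordinals. The smallest ordinal left undecided by \cite{Schipperus} is the following one.

\begin{question}
Does $\omega^{\omega^3}\to(\omega^{\omega^3},3)^2$?
\end{question}

For even $k$, the proof of Lemma \ref{lem:EM} gives $P_{k\ell}\to(P_k,2^\ell)^2$, and we made no attempt to optimize this.

\begin{question}
What is the least $n$ such that $P_n\to(P_k,m)^2$?
\end{question}

The two graphs in Subsection \ref{sec:graphs} are defined explicitly from a signed tree, but to obtain the tree we used Laver's well-quasi-ordering theorem.

\begin{question}
Is the statement that every countable scattered partition type is equimorphic to a hereditarily increasing type provable in $\mathsf{ATR}_0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Chang} C.~C. Chang, \emph{A partition theorem for the complete graph on $\omega^\omega$}, J. Combin. Theory Ser. A \textbf{12} (1972), 396--452.

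\bibitem{EH62} P. Erd\H{o}s and A. Hajnal, \emph{On a classification of denumerable order types and an application to the partition calculus}, Fund. Math. \textbf{51} (1962/63), 117--129.

\bibitem{EH71} P. Erd\H{o}s and A. Hajnal, \emph{Unsolved problems in set theory}, Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 17--48.

\bibitem{EM} P. Erd\H{o}s and E.~C. Milner, \emph{A theorem in the partition calculus}, Canad. Math. Bull. \textbf{15} (1972), 501--505.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{GL} F. Galvin and J. Larson, \emph{Pinning countable ordinals}, Fund. Math. \textbf{82} (1974/75), 357--361.

\bibitem{Hausdorff} F. Hausdorff, \emph{Grundz\"uge einer Theorie der geordneten Mengen}, Math. Ann. \textbf{65} (1908), 435--505.

\bibitem{LW} C. Lambie-Hanson and T. Weinert, \emph{Partitioning subsets of generalised scattered orders}, arXiv:1701.05791.

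\bibitem{Larson} J.~A. Larson, \emph{A short proof of a partition theorem for the ordinal $\omega^\omega$}, Ann. Math. Logic \textbf{6} (1973), 129--145.

\bibitem{Laver71} R. Laver, \emph{On Fra\"iss\'e's order type conjecture}, Ann. of Math. (2) \textbf{93} (1971), 89--111.

\bibitem{Laver73} R. Laver, \emph{An order type decomposition theorem}, Ann. of Math. (2) \textbf{98} (1973), 96--119.

\bibitem{NW} C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering transfinite sequences}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 33--39.

\bibitem{Cursor} \emph{Refutation of directed three-cursor scheduling conjectures related to Erd\H{o}s Problem \#592}, preprint, 2026, arXiv:2612.25518.

\bibitem{Schipperus} R. Schipperus, \emph{Countable partition ordinals}, Ann. Pure Appl. Logic \textbf{161} (2010), 1195--1215.

\bibitem{Specker} E. Specker, \emph{Teilmengen von Mengen mit Relationen}, Comment. Math. Helv. \textbf{31} (1957), 302--314.

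\end{thebibliography}

\end{document}
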